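# A short proof of well-posedness for Sobolev metrics on the manifold of Riemannian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Harms and Michor proved that the geodesic equation of a Sobolev metric on the manifold of Riemannian metrics is locally well posed, and that the exponential map is a local diffeomorphism, on domains independent of the Sobolev index. We give a proof that solves the equation and inverts the exponential map at the lowest index only. All higher regularity follows from one application of the chain rule. The proof needs no induction on the Sobolev index, no continuation argument, and no invariance under diffeomorphisms.

## 1. Introduction

### 1.1 The theorem

Let $M$ be a closed manifold of dimension $n$ with a smooth background connection $\hat\nabla$. Write $H^r$ for Sobolev spaces of tensor fields, with $H^\infty=C^\infty$. For $r>n/2$, let $\mathcal M^r\subset H^r(S^2T^*M)$ be the open set of Riemannian metrics, so that $T\mathcal M^r=\mathcal M^r\times H^r$.

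Following [BHM], consider the weak Riemannian metric
$$G_g(h,h')=\langle P_gh,h'\rangle_g,\qquad \langle h,h'\rangle_g=\int_M\operatorname{Tr}(g^{-1}hg^{-1}h')\operatorname{vol}(g).$$
Here $P_g$ is a positive, symmetric, bijective, elliptic pseudodifferential operator of real order $2p\ge0$. Let $Q_g$ be the bilinear map, assumed to exist, with
$$\langle Q_g(h,h'),w\rangle_g=\big\langle \partial_\varepsilon|_0\,P_{g+\varepsilon w}h,\;h'\big\rangle_g .$$
In [BHM] it is written $(D_{(g,\cdot)}Ph)^*(h')$. The geodesic equation is
$$(P_gg_t)_t=\tfrac12Q_g(g_t,g_t)+R(g,g_t,P_gg_t),\tag{1}$$
where
$$R(g,v,h)=\tfrac14\operatorname{Tr}(g^{-1}hg^{-1}v)\,g+\tfrac12\big(vg^{-1}h+hg^{-1}v\big)-\tfrac12\operatorname{Tr}(g^{-1}v)\,h .$$
A *solution in* $\mathcal M^{k+2p}$ is a curve satisfying (1) for which $(g,P_gg_t)$ is $C^1$ in $\mathcal M^{k+2p}\times H^k$. As in [BHM], $k$ is an integer.

Fix an integer $k_0>n/2$ and put $s=k_0+2p$. We use two parts of the Assumptions in [BHM, §3.2].

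**(A1)** The maps $P:(g,h)\mapsto P_gh$ and $Q:(g,h,h')\mapsto Q_g(h,h')$ are compositions, of total (top) order at most $2p$, of

- nonlinear differential operators $u\mapsto A(x,u,\hat\nabla u,\dots,\hat\nabla^lu)$, and
- linear pseudodifferential operators.

**(A2)** The operator $P_g:H^s\to H^{k_0}$ is bijective for $g\in\mathcal M^s$.

We read (A1) as follows. Each of $P$ and $Q$ is given by a finite formula, which also defines it on Sobolev arguments. Each operator in the formula acts on a tuple of inputs and earlier results. Each $A$ is smooth on an open set containing the values at which it is evaluated. The orders add up to at most $2p$ along every chain from an input to an intermediate or final result.

Condition (A2) is the usual consequence of ellipticity and positivity; see §4.1.

**Theorem.** *Assume (A1) and (A2). There exist*

- *an open neighbourhood $\mathcal D$ of $\{0\}\times T\mathcal M^s$ in $\mathbb R\times T\mathcal M^s$, and a map $\gamma:\mathcal D\to\mathcal M^s$,*
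- *an open neighbourhood $\mathcal U$ of the zero section in $T\mathcal M^s$,*
- *an open neighbourhood $\mathcal V$ of the diagonal in $\mathcal M^s\times\mathcal M^s$,*

*such that the following holds for every $r=k+2p$ with $k\in\{k_0,k_0+1,\dots,\infty\}$.*

*(i) For $(g,v)\in T\mathcal M^r$, equation (1) has a unique maximal solution in $\mathcal M^r$ with initial position $g$ and velocity $v$. It is $t\mapsto\gamma(t,g,v)$, on the interval $\{t:(t,g,v)\in\mathcal D\}$. The map $\gamma:\mathcal D\cap(\mathbb R\times T\mathcal M^r)\to\mathcal M^r$ is smooth.*

*(ii) The exponential map $\exp_gv=\gamma(1,g,v)$ is defined on $\mathcal U$, and*
$$(\pi,\exp):\mathcal U\cap T\mathcal M^r\to\mathcal V\cap(\mathcal M^r\times\mathcal M^r),\qquad (g,v)\mapsto(g,\exp_gv),$$
*is a diffeomorphism.*

This contains the main theorem of [BHM, §3.2]. There, part (i) is stated for $k>n/2+1$, and $P_g^{-1}h$ is also assumed to be a composition as in (A1).

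### 1.2 Earlier proofs

**The original proof** [BHM] solves an ODE on each space $\mathcal M^{k+2p}\times H^k$. To compare existence times, it differentiates the equation in space, isolates the top-order derivatives, and solves an auxiliary linear ODE. A continuation argument and an induction on $k$ follow.

It then asserts that $(\pi,\exp)^{-1}$ restricts to the higher Sobolev spaces because the spray does. This step needs an argument, since inverses need not preserve regularity. For example, $(\lambda,u)\mapsto(\lambda,u-\lambda u(2\,\cdot))$ is smooth on every $(-1,1)\times H^j(S^1)$ and is a diffeomorphism for $j=0$. Yet the preimage of $(\lambda,\lambda\cos x)$ is $(\lambda,\sum_{m\ge0}\lambda^{m+1}\cos 2^mx)$, which is not smooth for any $\lambda\ne0$.

**Bauer, Bruveris, Harms and Michor** [BBHM] point out that [BHM] did not check that the spray extends smoothly to the Sobolev completions. They prove well-posedness for diffeomorphism-invariant metrics, including metrics of fractional order. They use smoothness of the spray at every level and adapt the no-loss-no-gain argument of Ebin and Marsden [EM].

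**Bruveris** [B] gives the most economical route I know for invariant metrics. By an induction with explicit estimates, he shows that a smooth equivariant map between spaces $H^q(M,N)$ is smooth at all higher levels. He applies this to the exponential map and its local inverse on diffeomorphism groups and spaces of curves.

The last two arguments rest on invariance, which the theorem of [BHM] does not assume.

### 1.3 What is new

We replace equivariance by a weaker property: the conjugate of a map by the flow of a vector field on $M$ should depend smoothly on the flow parameter. Both kinds of operator in (A1) have this property. It passes directly to compositions, inverses and ODE flows, and it implies smoothness at all higher Sobolev levels.

This removes the ODEs at higher levels, the analysis of top-order terms, the auxiliary linear ODE, the continuation argument and the induction on $k$. It also removes the invariance required in [BBHM] and [B], and replaces the inductive estimates of [B] by formula (3) below. The same lemmas prove the smoothness of the spray and the regularity of $(\pi,\exp)^{-1}$.

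The underlying devices are known.

- Conjugating by a family of diffeomorphisms is Angenent's parameter trick for parabolic equations [A], used on manifolds in [EP] and [S].
- Lemma 3(a) is a version of the easy half of Cordes' characterization of pseudodifferential operators [C].
- Reading spatial regularity from the action of diffeomorphisms goes back to [EM]. Applying one regularity statement to both $\exp$ and its inverse is taken from [B].

The contribution here is to combine them into a short proof of the full theorem.

### 1.4 Standard facts used

We use the inverse function theorem and the existence of a smooth maximal flow for a smooth vector field on an open subset of a Banach space [L, Chapters I and IV]. We also use three facts about Sobolev spaces on a closed manifold.

**(F1)** A pseudodifferential operator of order $d$, of the usual type $(1,0)$, is bounded $H^r\to H^{r-d}$. Its commutator with a Lie derivative again has order $d$, because a Lie derivative has scalar principal symbol [Sh, Chapter I].

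**(F2)** Let $A$ be a smooth fibre-preserving map from an open subset $\Omega$ of a vector bundle to a vector bundle, and let $r>n/2$. Then $u\mapsto A\circ u$ is smooth from $\{u\in H^r:u(M)\subset\Omega\}$ to $H^r$. See [RS, Chapter 5] or [BHM2, Appendix A].

**(F3)** Pullback by the time-$a$ flow of a smooth vector field is bounded on $H^r$, locally uniformly in $a$. This is the chain rule for $r\in\mathbb N$, and follows by interpolation and duality for other $r$.

## 2. Admissible maps

Let $E$ and $E'$ denote finite products of Sobolev spaces of tensor fields and copies of $\mathbb R$. Other bundles add nothing, since each is a direct summand of a trivial bundle. Let $E_j$ be $E$ with all Sobolev orders raised by $j$, and put $E_\infty=\bigcap_jE_j$.

For a smooth vector field $X$ on $M$, let $T_a$ be pullback by its flow $\varphi_a$, and let $L=L_X$ be the Lie derivative. On factors $\mathbb R$ put $T_a=\mathrm{id}$ and $L=0$. By (F3) and the density of smooth sections, $(a,u)\mapsto T_au$ is continuous on $\mathbb R\times E$, and $T_bu-T_au=\int_a^bT_cLu\,dc$ in $E$ for $u\in E_1$. Hence
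$$u\in E_j\quad\Longrightarrow\quad a\mapsto T_au\ \text{ is } C^j \text{ in } E,\ \text{ and }\ \partial_a^l|_0T_au=L^lu\ \text{ for } l\le j.\tag{2}$$

**Definition.** Let $U\subset E$ be open and let $F:U\to E'$. Put
$$F^a=T_a\circ F\circ T_{-a}.$$
We call $F$ *admissible* if, for every $X$, the map $(a,u)\mapsto F^a(u)$ is smooth on the open set $\hat U=\{(a,u):T_{-a}u\in U\}\subset\mathbb R\times E$.

**Lemma 1 (regularity).** *An admissible map $F:U\to E'$ restricts to a smooth map $U\cap E_j\to E'_j$ for every $j\in\{0,1,\dots,\infty\}$.*

*Proof.* The case $j=\infty$ follows from the others, since $E'_\infty$ is the projective limit of the $E'_j$. Let $j$ be finite and $u\in U\cap E_j$. By definition,
$$T_aF(u)=F^a(T_au).$$
By (2), the left side is $C^j$ in $a$ with values in $E'_{-j}$, and the right side is $C^j$ with values in $E'$. Differentiating $l\le j$ times at $a=0$ gives
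$$L^lF(u)=\Phi_l(u,Lu,\dots,L^lu),\qquad \Phi_l(u_0,\dots,u_l):=\partial_a^l\big|_0\,F^a\Big(\sum_{i\le l}\frac{a^i}{i!}u_i\Big).\tag{3}$$
The map $\Phi_l:U\times E^l\to E'$ is smooth. So $u\mapsto L_X^lF(u)$ is smooth from $U\cap E_j$ to $E'$, for every $X$ and every $l\le j$.

It remains to see that these derivatives detect $E'_j$. Take a finite partition of unity $(\chi)$ subordinate to charts. For each $\chi$ and each $i\le n$, choose a vector field $X$ equal to $\partial_i$ near $\operatorname{supp}\chi$. In components,
$$\partial_i^j(\chi w)=\sum_{l\le j}\binom jl(\partial_i^{j-l}\chi)\,L_X^lw .$$
Since $(1+|\xi|^2)^j\le C(1+\sum_i\xi_i^{2j})$, the Fourier transform shows that $w\in E'_j$ exactly when these finitely many $L_X^lw$ lie in $E'$, with equivalent norms. Thus $J:w\mapsto(L_X^lw)_{X,l}$ embeds $E'_j$ as a closed subspace of a Hilbert space $(E')^N$, and so has a bounded left inverse $K$.

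Therefore $F(u)\in E'_j$. As $J\circ F$ is smooth on $U\cap E_j$, so is $F=K\circ J\circ F$. ∎

**Lemma 2 (stability).**

*(a) Tuples, compositions and restrictions to open sets of admissible maps are admissible.*

*(b) Let $F:U\to E'$ be admissible and injective, with $DF(u)$ invertible for all $u\in U$. Then $F(U)$ is open and $F^{-1}$ is admissible.*

*(c) The maximal flow $(t,u)\mapsto\mathrm{Fl}(t,u)$ of an admissible vector field $Z:U\to E$ is admissible.*

*Proof.* (a) Conjugation by $T_a$ commutes with these operations.

(b) The set $F(U)$ is open by the inverse function theorem. The map $(a,u)\mapsto(a,F^a(u))$ is smooth and injective on $\hat U$. Its derivative is block triangular, with invertible diagonal blocks $1$ and $T_aDF(T_{-a}u)T_{-a}$. So its inverse is smooth, and that inverse is $(a,w)\mapsto(a,(F^{-1})^a(w))$.

(c) The bounded linear isomorphism $T_a$ carries the maximal integral curves of $Z$ to those of $Z^a$. So the smooth vector field $(a,u)\mapsto(0,Z^a(u))$ on $\hat U$ has the maximal flow
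$$(t,a,u)\mapsto\big(a,\;T_a\mathrm{Fl}(t,T_{-a}u)\big)=\big(a,\mathrm{Fl}^a(t,u)\big).$$
This map is therefore smooth. ∎

**Lemma 3 (building blocks).** *The following maps are admissible:*

*(a) a linear pseudodifferential operator $B:H^r\to H^{r-d}$ of order at most $d$;*

*(b) the map $u\mapsto A\circ u$ of (F2), on $H^r$ with $r>n/2$.*

*Proof.* (a) Put $B_0=B$ and $B_{i+1}=[L,B_i]$. For smooth $u$,
$$B_i^bu-B_i^au=\int_a^bB_{i+1}^cu\,dc .$$
By (F1) and (F3), the operators $B_{i+1}^c:H^r\to H^{r-d}$ are bounded locally uniformly in $c$. Hence every curve $a\mapsto B_i^a$ is locally Lipschitz in operator norm. In particular $B_{i+1}^c$ is norm continuous in $c$, so the identity gives $\partial_aB_i^a=B_{i+1}^a$ in operator norm. Thus $a\mapsto B^a$ is smooth, and so is $(a,u)\mapsto B^au$.

(b) Pullback has the form $T_au=\tau_a\circ u\circ\varphi_a$, where $\tau_a$ is a smooth one-parameter group of bundle automorphisms covering $\varphi_{-a}$. Therefore
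$$T_a(A\circ T_{-a}u)(x)=\tilde A(a,u(x)),\qquad \tilde A(a,\eta):=\tau_aA(\tau_{-a}\eta).$$
The map $\tilde A$ is smooth and fibre-preserving on the open set $\{(a,\eta):\tau_{-a}\eta\in\Omega\}$. Regard $a$ as a constant function on $M$ and apply (F2) to $\tilde A$. ∎

## 3. Proof of the theorem

**The vector field.** A nonlinear differential operator is the linear operator $u\mapsto(u,\hat\nabla u,\dots,\hat\nabla^lu)$ followed by a pointwise map. For inputs in $H^s$, the order condition in (A1) puts the argument of each pointwise map in a Sobolev space of order at least $s-2p=k_0>n/2$. By Lemmas 3 and 2(a), $P$ and $Q$ are admissible, with arguments in $H^s$ and values in $H^{k_0}$. So is the pointwise map $R:\mathcal M^s\times H^s\times H^{k_0}\to H^{k_0}$.

By (A2), the admissible map
$$\Lambda:T\mathcal M^s\to\mathcal M^s\times H^{k_0},\qquad\Lambda(g,v)=(g,P_gv),$$
is bijective. Its derivative is block triangular, with invertible diagonal blocks $\mathrm{id}$ and $P_g$. By Lemma 2(b), $\Lambda^{-1}$ is admissible. In the variables $(g,h)=\Lambda(g,g_t)$, equation (1) is therefore the flow equation of the admissible vector field
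$$Z(g,h)=\big(v,\ \tfrac12Q_g(v,v)+R(g,v,h)\big),\qquad v=P_g^{-1}h .$$

**Proof of (i).** Let $\mathrm{Fl}$ be the maximal flow of $Z$. Let $\gamma(t,g,v)$ be the first component of $\mathrm{Fl}(t,\Lambda(g,v))$, and let $\mathcal D$ be its open domain. Then $t\mapsto\gamma(t,g,v)$ is the unique maximal solution in $\mathcal M^s$.

By Lemma 2, $\gamma$ is admissible. By Lemma 1, it is smooth from $\mathcal D\cap(\mathbb R\times T\mathcal M^r)$ to $\mathcal M^r$, and $P$ is smooth from $T\mathcal M^r$ to $H^k$. So for data in $T\mathcal M^r$, the curve $\gamma(\cdot,g,v)$ is a solution in $\mathcal M^r$ on its whole interval. Any other solution in $\mathcal M^r$ with these data is also a solution in $\mathcal M^s$, and hence a restriction of this one.

**Proof of (ii).** The right side of (1) is quadratic in $g_t$. So constant curves are solutions, and $g(\lambda t)$ is a solution whenever $g(t)$ is. Hence $\exp$ is defined on an open neighbourhood of the zero section, and $\exp_g(tv)=\gamma(t,g,v)$. In particular, $\exp_g0=g$ and $D\exp_g(0)=\mathrm{id}$.

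Let $\mathcal U$ be the union of all sets $W\times\{\|v\|_s<\varepsilon\}$, with $W\subset\mathcal M^s$ open, on which $\exp$ is defined and
$$\|D\exp_g(v)-\mathrm{id}\|_{H^s\to H^s}<\tfrac12 .$$
The set $\mathcal U$ is open, and it contains the zero section by continuity. Its fibres are unions of concentric balls and so are convex. On each fibre the mean value inequality gives
$$\|\exp_gv-\exp_gw\|_s\ge\tfrac12\|v-w\|_s .$$
So the admissible map $(\pi,\exp)$ is injective on $\mathcal U$. Its derivative is block triangular, with invertible diagonal blocks $\mathrm{id}$ and $D\exp_g(v)$.

By Lemma 2(b), the image $\mathcal V$ is open and the inverse $\mathcal V\to\mathcal U$ is admissible. The set $\mathcal V$ contains the diagonal. By Lemma 1, $(\pi,\exp)$ and its inverse restrict to smooth, mutually inverse maps between $\mathcal U\cap T\mathcal M^r$ and $\mathcal V\cap(\mathcal M^r\times\mathcal M^r)$. ∎

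## 4. Remarks on the hypotheses

This section is not used in the proof.

### 4.1 Ellipticity and (A2)

Ellipticity provides the estimate $\|h\|_s\le C_g(\|P_gh\|_{k_0}+\|h\|_0)$, and positivity provides injectivity. By Rellich's theorem, an operator with these two properties is bounded below. For smooth $g$, its closed range contains all smooth sections, so it is onto. For other $g\in\mathcal M^s$, apply the method of continuity along a segment to a smooth metric. The required norm continuity of $g\mapsto P_g$ follows from the admissibility of $P$, which uses only (A1).

If ellipticity and positivity are assumed only for smooth $g$, replace $\mathcal M^s$ throughout by the open set on which $P_g$ is invertible. This set contains all smooth metrics, and the proof is unchanged.

### 4.2 The examples of [BHM]

**Volume-weighted metrics.** Let $P_g=f(\operatorname{Vol}(g))\,\mathrm{id}$ with $f$ smooth and positive; $f=1$ gives the $L^2$ metric. Then
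$$Q_g(h,h')=\tfrac12f'(\operatorname{Vol}(g))\,\langle h,h'\rangle_g\,g .$$
Integration against a fixed smooth density, with the result viewed as a constant function, is a smoothing operator. So (A1) holds with $p=0$, and (A2) is clear.

**Sobolev metrics.** Let $P_g=(1+\Delta_g)^p$, where $\Delta_g$ is the Bochner Laplacian and $p\ge1$ is an integer. In a chart, each term of $P_gh$ is a smooth function of $g$ times a product of derivatives of $g$ and $h$, with at most $2p$ derivatives in total. This count survives variation in $g$ and the integration by parts that defines $Q$. So $P$ and $Q$ are nonlinear differential operators of order at most $2p$, and (A1) holds.

For (A2), it suffices to show that $1+\Delta_g:H^q\to H^{q-2}$ is bijective for integers $2\le q\le s$. In a chart,
$$(1+\Delta_g)h=-\partial_i(g^{ij}\partial_jh)+b\cdot\partial h+c\cdot h,\qquad b\in H^{s-1}_{\rm loc},\quad c\in H^{s-2}_{\rm loc},$$
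and $g$ is $C^2$. For a right side in $H^{q-2}$, the Lax–Milgram theorem gives a unique weak solution $h\in H^1$.

Suppose $h\in H^m$ with $1\le m<q$, and apply $\partial^\alpha$ with $|\alpha|=m-1$. Apart from $\partial_i(g^{ij}\partial_j\partial^\alpha h)$, each resulting product lies locally in some $H^\mu\cdot H^\nu$ with $\mu,\nu\ge0$ and $\mu+\nu=s-1>n/2$, and hence in $L^2$. Interior $H^2$ regularity [GT, Theorem 8.8], applied to each component of $\partial^\alpha h$, gives $h\in H^{m+1}$. Thus $h\in H^q$.

### 4.3 Invariant operators

The proof uses (A1) only to show that $P$ and $Q$ are admissible. A smooth map that commutes with pullbacks is admissible, because $F^a=F$. So the theorem also holds for every diffeomorphism-equivariant $P$ satisfying (A2), provided $P$ and $Q$ are smooth from $H^s$ to $H^{k_0}$ at the single index $s$. For non-integer powers of $1+\Delta_g$, that smoothness is a separate problem. It is treated in [BBHM] and is not reproved here.
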